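# Composition conditions without analyticity or polynomial convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brudnyi proved that a family of analytic functions on an interval, with polynomially convex images, has vanishing iterated integrals if and only if it satisfies the composition condition. We remove both hypotheses. Any family of continuous complex functions of bounded variation has vanishing iterated integrals if and only if its members are uniform limits of polynomials in a single closed planar curve. For finite analytic families this curve can be chosen analytic. We also show that Brudnyi's theorem, with its real inner function, holds in a Denjoy–Carleman class exactly when the class is quasianalytic. The main tool is a criterion for a rectifiable Jordan curve in $\mathbb C^N$ to bound an analytic disc.

## 1. Introduction

Let $\mathcal F$ be a family of continuous complex functions of bounded variation on $[a,b]$. Its iterated integrals are
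$$I_\emptyset=1,\qquad I_{f_1\dots f_k}(t)=\int_a^t I_{f_1\dots f_{k-1}}\,df_k\qquad(f_i\in\mathcal F).$$
A *loop* is a continuous map $h$ on $[a,b]$ with $h(a)=h(b)$. We write $\widehat K$ for the polynomial hull of $K$ and $\mathbb D$ for the unit disc. Consider the following conditions.

- **(U)** $I_{f_1\dots f_k}(b)=0$ for all $k\ge1$ and $f_i\in\mathcal F$.
- **(MC)** All moments $\int_a^bP(f_1,\dots,f_n)\,df_j$ vanish, where $P$ is a holomorphic polynomial and $f_i\in\mathcal F$.
- **(TCC)** All $f\in\mathcal F$ factor continuously through one loop in a tree.
- **(CC)** All $f\in\mathcal F$ factor continuously through one loop $h:[a,b]\to\mathbb R$. Equivalently, they are uniform limits of polynomials in $h$.
- **(H)** For every finite subfamily $F=(f_1,\dots,f_n)$, the curve $\Gamma=F([a,b])$ satisfies $\widehat\Gamma=\Gamma$.

Condition (U) defines the universal centers of the equation $v'=\sum_j f_j'v^{j+1}$. Condition (H) is automatic for real families.

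### Previous results

The main theorem of [B2] states that (CC), (TCC), (U) and (MC) are equivalent for analytic families satisfying (H). It extends results of Brudnyi and Yomdin [BY], who also showed that (TCC) does not imply (CC) in general. In [B3] the equivalence is extended to real Lipschitz paths that are assumed to cover an Eulerian trail of a finite graph. Bounds on the number of moments needed are given in [CGM, B3].

For real paths of bounded variation, Hambly and Lyons [HL] proved that (U) is equivalent to factorization through a loop in a real tree. See also [BGLY, STT].

Less is known without (H). In [B1, §2.4 of the arXiv version], Brudnyi proved that a Lipschitz path satisfying (U) is contractible in every neighbourhood of $\widehat\Gamma$. He remarked that he did not know how to get more information in general. He obtained a factorization through a disc when $\Gamma$ is assumed to lie in a complex curve with suitable global properties, such as an algebraic curve.

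### New results

**Theorem A.** *An arbitrary family $\mathcal F$ of continuous complex functions of bounded variation satisfies (U) if and only if there is a loop $h:[a,b]\to\mathbb C$ such that every $f\in\mathcal F$ is a uniform limit of holomorphic polynomials in $h$.*

No analyticity, polynomial convexity or triangulability is assumed. As a consequence, a path satisfying (U) is contractible in $\widehat\Gamma$ itself (§4.3).

**Theorem B.** *An analytic map $F:[a,b]\to\mathbb C^n$ satisfies (U) if and only if $F=G\circ h$, where $h:[a,b]\to\mathbb D$ is an analytic loop and $G:\mathbb D\to\mathbb C^n$ is holomorphic.*

Next let $(M_k)$ be a nondecreasing log-convex sequence with $M_0=1$. Let $C^M$ be the class of smooth complex functions with $|f^{(k)}|\le c^{k+1}k!\,M_k$ for all $k$ and some $c=c(f)$. By the Denjoy–Carleman theorem, $C^M$ is quasianalytic if and only if $\sum_k M_k/((k+1)M_{k+1})=\infty$.

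**Theorem C.** *If $C^M$ is quasianalytic, then (CC), (TCC), (U) and (MC) are equivalent for every family $\mathcal F\subset C^M$ satisfying (H). If $C^M$ is not quasianalytic, some pair of real functions in $C^M$ satisfies (TCC) but not (CC).*

The case $M_k\equiv1$ is the theorem of [B2].

Say that a Jordan curve $\gamma\subset\mathbb C^N$ *bounds the disc* $\phi$ if $\phi:\overline{\mathbb D}\to\mathbb C^N$ is continuous, holomorphic in $\mathbb D$, and maps $\partial\mathbb D$ homeomorphically onto $\gamma$. By work going back to Wermer [W], (MC) characterizes the rectifiable Jordan curves that bound a complex curve. Theorems A and B rest on the following counterpart for (U).

**Theorem D.** *A rectifiable Jordan curve in $\mathbb C^N$ satisfies (U) if and only if it bounds a disc. The disc is unique up to an automorphism of $\mathbb D$.*

Two examples show that the original conclusion cannot be kept once (H) is dropped.

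1. The function $e^{it}$ on $[0,2\pi]$ satisfies (U) but not (TCC). So $h$ must be allowed to be complex.
2. Let $\wp$ be a Weierstrass function, and let $F=(\wp(z),\wp'(z))$ with $z=\varepsilon e^{it}$. Then (MC) holds, because an elliptic function with a single pole has zero residue. But $dz$ is a polynomial form on the affine cubic, so $z$ is a linear combination of iterated integrals. Since $\oint z\wp\,dz\ne0$, (U) fails.

## 2. Preliminaries

Let $\mathcal A(\mathcal F)$ be the linear span of the iterated integrals. By the shuffle formula, it is an algebra that contains $\mathcal F$ and is closed under $(u,v)\mapsto\int_a^tu\,dv$. Condition (U) says that all its elements are loops. Hence (U) implies (MC). Also, (U) passes from $\mathcal F$ to $\mathcal A(\mathcal F)$ and to its closure in the norm $\|u\|_{BV}=\sup|u|+\operatorname{var}u$.

We use the following known results. Brackets denote currents of integration.

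**(F1)** If $Y\subset\mathbb C^N$ is a continuum of finite length, then $\widehat Y\setminus Y$ is empty or is a purely one-dimensional analytic subset of $\mathbb C^N\setminus Y$. If it is empty, polynomials are dense in $C(Y)$. See [A1] and [S, Theorem 3.1.1].

**(F2)** If $\gamma$ is a rectifiable Jordan curve and $V=\widehat\gamma\setminus\gamma\ne\emptyset$, then $V$ is irreducible ([A2], [S, Theorem 4.5.5]). Moreover, $V$ has finite area and $\partial[V]=\pm[\gamma]$ ([L]).

**(F3)** Let $W$ be an analytic subset of a ball $B$, and let $Z$ be a purely one-dimensional analytic subset of $B\setminus W$ of finite area. Then the closure of $Z$ in $B$ is analytic ([Bi]).

**(F4)** If $g$ is in the disc algebra and has bounded variation on $\partial\mathbb D$, then $g'\in H^1$ (F. and M. Riesz). Hence $g(r\,\cdot)\to g$ in $\|\cdot\|_{BV}$ on the circle as $r\to1$.

By (F1), a rectifiable Jordan curve satisfying (MC) has $\widehat\gamma\neq\gamma$. By (F4), a holomorphic map of $\mathbb D$, continuous on $\overline{\mathbb D}$ and of bounded variation on $\partial\mathbb D$, satisfies Stokes' formula, and its boundary curve satisfies (U).

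### Erasing loops

Let $x$ be a continuous map from $[a,b]$ to a Hausdorff space. A *gap* of a closed set $E\subset[a,b]$ is a bounded component of $\mathbb R\setminus E$. A nonempty closed set $E$ is a *circuit* for $x$ if $x(\min E)=x(\max E)$ and $x$ takes equal values at the two ends of every gap.

The intersection of a decreasing sequence of circuits is a circuit. Indeed, its extreme points and the ends of its gaps are limits of corresponding points for the sequence. The intersection of any chain of closed subsets of $[a,b]$ is the intersection of a sequence from that chain. This allows us to use Zorn's lemma below.

Suppose that $u$ is continuous and *factors through* $x$, meaning that $x(s)=x(t)$ implies $u(s)=u(t)$. Let $u_E$ be the continuous function on $[a,b]$ that equals $u$ on $E$ and is locally constant off $E$. It is a loop. If $u$ has bounded variation, then $du_E=1_E\,du$. Consequently, if $u$, $v$ and $w=\int u\,dv$ all factor through $x$, then
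$$dw_E=u_E\,dv_E.\tag{1}$$

We call $E$ *simple* if $x_E$ runs once round a Jordan curve, monotonically but possibly with pauses.

## 3. Proof of Theorem D

The "if" part follows from (F4). Suppose that $\gamma$ satisfies (U). Then $V=\widehat\gamma\setminus\gamma$ is nonempty, and (F2) applies.

### Step 1. Every holomorphic polynomial one-form $\omega$ has zero periods on $V_{\rm reg}$

Let $u$ be a primitive of $\omega$ along $\gamma$. By (U), $\gamma'=(\gamma,u)$ is a rectifiable Jordan curve in $\mathbb C^N_z\times\mathbb C_w$ satisfying (MC). Let $V'=\widehat{\gamma'}\setminus\gamma'$. Choose a coordinate, say $z_1$, that is nonconstant on $\gamma$. By (F2) it is nonconstant on $V'$.

The form $\eta=dw-\omega$ vanishes along $\gamma'$, and holomorphic two-forms vanish on $V'$. For a polynomial $p$, Stokes' formula applied to $\bar z_1^{k+1}p\,\eta$ therefore gives
$$\int_{V'}\bar z_1^k\,p\;d\bar z_1\wedge\eta=0\qquad(k\ge0).$$
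By the Stone–Weierstrass theorem, $\bar z_1^k$ can be replaced by any continuous function of $z_1$.

The map $z_1|_{V'}$ is open, and it is proper over the complement of the null set $z_1(\gamma)$. So over some disc, $V'$ is a nonempty finite union of disjoint holomorphic graphs $\sigma_i$. On that disc $\sum_i(p\circ\sigma_i)\,\sigma_i^*\eta=0$ for every $p$, whence each $\sigma_i^*\eta$ vanishes. By irreducibility, $\eta=0$ on $V'_{\rm reg}$.

The projection $\pi(z,w)=z$ maps $\widehat{\gamma'}$ into $\widehat\gamma$. The set $V'\cap\pi^{-1}(V)$ is nonempty and maps properly to the irreducible curve $V$. It is thus a finite branched covering of $V$. Off a discrete set, the mean of $w$ over the fibres is a primitive of $\omega$. This proves Step 1.

### Step 2. A Riemann surface in the hull

The disc we seek may pass through its own boundary, so the normalization of $V$ may be too small. Let $\Sigma$ be the set of all irreducible germs of complex curves contained in $\widehat\gamma$, including germs at points of $\gamma$. Let $\nu:\Sigma\to\widehat\gamma$ assign to a germ its base point.

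The injective Puiseux parametrizations are charts that make $\Sigma$ a Riemann surface. It is Hausdorff, because distinct irreducible germs at a point meet only at that point. Every nonconstant holomorphic map of a domain into $\widehat\gamma$ lifts to $\Sigma$.

The open set $R=\nu^{-1}(V)$ is the normalization of $V$, so it is connected. It has full measure in each chart, since $\gamma$ has zero area. Hence $\Sigma$ is connected, and therefore second countable. It is noncompact by the maximum principle. We regard $V_{\rm reg}$ as a subset of $\Sigma$.

We claim that
$$\nu(\Sigma)\text{ contains no nondegenerate subarc of }\gamma.\tag{2}$$
Otherwise, by Baire's theorem, some subarc lies in the image of a relatively compact chart. Then there are a ball $B$ meeting $\gamma$ and an analytic curve $W$ in $B$ with $\gamma\cap B\subset W\subset\widehat\gamma$. By (F3), the set $Z=(V\cap B)\setminus W$ has analytic closure in $B$. In $B$ we have $[V]=[W]+[\overline Z]$, and both summands are closed currents. This contradicts $\partial[V]=\pm[\gamma]$ and proves (2).

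By (2), the closed set $\Sigma\setminus R$ contains no nondegenerate continuum. It is thus zero-dimensional and does not disconnect any domain. So every loop in $\Sigma$ can be deformed into $R$, and then into $V_{\rm reg}$.

### Step 3. $\Sigma$ is a disc

By Step 2, $H_1(\Sigma)$ is generated by smooth Jordan curves $c\subset V_{\rm reg}$. Such a curve satisfies (MC) by Step 1. Hence $W=\widehat c\setminus c$ is a nonempty analytic curve in $\widehat\gamma$. Its normalization $\widetilde W$ is an open subset of $\Sigma\setminus c$.

The set $\widetilde W\cup c$ is compact. To see this, take a sequence in it whose image converges in $\widehat c$. If the limit is in $W$, properness of normalization gives a convergent subsequence. If the limit is in $c$, use that $\nu$ is a homeomorphism over $V_{\rm reg}$, which is open in $\widehat\gamma$.

So $\widetilde W$ is a relatively compact union of components of $\Sigma\setminus c$. Since $\Sigma$ is noncompact, $c$ bounds a compact subsurface. Thus $H_1(\Sigma)=0$. An open surface has free fundamental group, so $\Sigma$ is simply connected. Since $\nu$ is bounded and nonconstant, $\Sigma\cong\mathbb D$.

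Write $\phi:\mathbb D\to\widehat\gamma$ for $\nu$. Then $\phi_*[\mathbb D]=[V]$, and $\phi$ has finite Dirichlet integral. Its boundary cluster set lies in $\gamma$, because $\phi$ is proper over $V$.

### Step 4. $\phi$ extends continuously to $\overline{\mathbb D}$

Results of this type are known [GS, P]. We include a proof.

Let $f$ be a nonconstant coordinate of $\phi$, and let $Y$ be the corresponding projection of $\gamma$. Fix $\zeta\in\partial\mathbb D$ and put $D_r=\mathbb D\cap\{|z-\zeta|<r\}$. By the length–area inequality, there are $r_n\to0$ such that the curves $f(\mathbb D\cap\partial D_{r_n})$ shrink to a point $w_0$.

For almost every $\varepsilon>0$, the circle $\sigma=\{|w-w_0|=\varepsilon\}$ meets $Y$ in a finite set. Put $Y'=Y\cup\{|w-w_0|\le\varepsilon/2\}$. For large $n$, the open set $f(D_{r_n})$ has its boundary in $Y'$. So it contains every component of $\mathbb C\setminus Y'$ that it meets.

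Only finitely many of these components meet $\sigma$, and the area of $f(D_{r_n})$ tends to zero. Hence $f(D_{r_n})$ eventually misses $\sigma\setminus Y$. Being open and connected, it then lies inside $\sigma$. Thus $f(z)\to w_0$ as $z\to\zeta$.

### Step 5. $\phi:\partial\mathbb D\to\gamma$ is a homeomorphism

Suppose this map is not locally injective. Then there is a short arc $I\subset\partial\mathbb D$ whose ends have the same image and for which $A=\phi(I)\ne\gamma$. By boundary uniqueness, $A$ is a nondegenerate arc.

Almost every radius has an image of finite length. Shrink $I$ slightly to an arc $I'$ whose two end radii have this property. Let $A'\subset A$ be the small, possibly degenerate, subarc joining the images of the ends of $I'$. We can arrange that $\phi(I')\setminus A'$ contains an arc.

Let $D$ be the sector over $I'$. Let $Y$ be the union of $A'$ and the images of the two radii. It is a continuum of finite length in $\widehat\gamma$, and the loop $\phi|_{\partial D}$ is homotopic in $A\cup Y$ to a loop in $Y$.

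Let $P$ be a polynomial, and let $w\notin P(A)$ satisfy $|w|>\max_Y|P|$. Then $P\circ\phi-w$ has winding number zero on $\partial D$, so it has no zero in $D$. Since $P(A)$ has empty interior, the open mapping theorem gives $|P\circ\phi|\le\max_Y|P|$ on $D$. Therefore
$$\phi(I')\setminus A'\subset\widehat Y\setminus A'\subset(\widehat Y\setminus Y)\cup\phi(\mathbb D)\subset\nu(\Sigma).$$
The last inclusion follows from (F1) and the definition of $\Sigma$. This contradicts (2).

So $\phi|_{\partial\mathbb D}$ is a covering of some degree $d$. In particular it has bounded variation. Stokes' formula gives $\partial[V]=d[\gamma]$, whence $|d|=1$.

### Step 6. Uniqueness

Let $\phi_1$ be another disc bounded by $\gamma$. Then $\phi_1=\phi\circ m$ for a holomorphic map $m:\mathbb D\to\mathbb D$. This map is proper over $R$, of some degree $d$, so $(\phi_1)_*[\mathbb D]=d[V]$. Stokes' formula gives $d=1$.

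Since $m$ is open and $R$ is dense, $m$ is injective. Its image is simply connected, so it has connected complement in the sphere. But $\mathbb D\setminus m(\mathbb D)\subset\mathbb D\setminus R$ contains no nondegenerate continuum. Hence $m$ is onto. ∎

## 4. Proof of Theorem A

### 4.1. Composition implies (U)

Let $h$ be as in the theorem. We show by induction on $k$ that all iterated integrals of length $k$ factor through $h$. Since $h$ is a loop, this gives (U).

The case $k=0$ is trivial. Assume the assertion for lengths less than $k$, and put $u=I_{f_1\dots f_{k-1}}$ and $f=f_k$. It suffices to show that $\int_Eu\,df=0$ for every circuit $E$ for $h$.

Let $\ell=|du|+|df|$. For a circuit, $\int_Edf=0$, and the oscillation of $u$ on $E$ is at most $\ell(E)$. Hence
$$\Big|\int_Eu\,df\Big|\le\ell(E)^2.$$
Suppose that one of these integrals is nonzero. Then for some $c>0$ the collection
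$$\mathcal E=\Big\{\text{circuits }E:\ \ell(E)>0,\ \Big|\int_Eu\,df\Big|\ge c\,\ell(E)\Big\}$$
is nonempty. Its members satisfy $\ell(E)\ge c$, so it is closed under intersections of chains. Let $E$ be a minimal member.

If $s<t$ are in $E$ and $h(s)=h(t)$, then $E\cap[s,t]$ and $E\setminus(s,t)$ are circuits. Both $\ell$ and the integral are additive under this splitting, so one of the two circuits is in $\mathcal E$. By minimality, either $(s,t)$ is a gap, or $s=\min E$ and $t=\max E$. Also, $h$ is nonconstant on $E$, since $\ell(E)>0$. Thus $E$ is simple.

Let $\psi$ be a Riemann map onto the interior of the Jordan curve $h(E)$, extended to a homeomorphism of the closures. By the maximum principle, $(f_j)_E=g_j\circ\psi^{-1}\circ h_E$ with $g_j$ in the disc algebra. Each $g_j$ has bounded variation on the circle. By (F4), the functions $(f_j)_E$ satisfy (U).

By (1) and the induction hypothesis, $u_E$ is a linear combination of their iterated integrals. Hence $\int_Eu\,df=\int_a^bu_E\,df_E=0$, a contradiction. ∎

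The same argument proves that (TCC) implies (U), since a tree contains no Jordan curve.

### 4.2. (U) implies composition

The idea of erasing loops from the path of all iterated integrals comes from the real case [BGLY, STT]. There, that path contains no Jordan curves. Here it may contain infinitely many. We fill them with discs and arrange the discs in the plane.

Since $C[a,b]$ is separable, we may replace $\mathcal F$ by a countable subfamily that is dense in it in the uniform norm. Enumerate the iterated integrals as $u_1,u_2,\dots$, rescaled so that $\|u_j\|_{BV}\le2^{-j}$. Then $S=(u_j)_j$ is a rectifiable loop in $\ell^1$. We shall approximate every $u_j$ by polynomials in one loop.

For maps into $\mathbb C^{\mathbb N}$, continuity and holomorphy are understood coordinatewise.

**Lemma 1.** *If $E$ is a simple circuit for $S$, there is a continuous map $\Phi:\overline{\mathbb D}\to\mathbb C^{\mathbb N}$, holomorphic in $\mathbb D$, that maps $\partial\mathbb D$ homeomorphically onto $S(E)$.*

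*Proof.* We first find a bounded linear map $L:\ell^1\to\mathbb C^2$ that is injective on $X=S([a,b])$. This is a standard general position argument; compare [IS, §5].

The set $X-X$ is a Lipschitz image of a square. Put $Q_{j,m}=\{x\in X-X:|x_j|\ge1/m\}$. The operators with no zero on the compact set $Q_{j,m}$ form an open set. This set is also dense. Indeed, $\{L(x)/x_j:x\in Q_{j,m}\}$ has measure zero in $\mathbb C^2$, and for $v$ outside it the operator $x\mapsto L(x)-x_jv$ has no zero on $Q_{j,m}$. Baire's theorem now gives $L$.

By (1), the space $\{u_E:u\in\mathcal A(\mathcal F)\}$ is closed under integration. It contains the constants and consists of loops, so it satisfies (U). So does its closure in $\|\cdot\|_{BV}$. By Theorem D, for each $j$ the Jordan curve $(L\circ S_E,(u_j)_E)$ in $\mathbb C^3$ bounds a disc.

By the uniqueness statement in $\mathbb C^2$, we can parametrize these discs so that their first two coordinates do not depend on $j$. Their third coordinates form $\Phi$. ∎

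Let $B$ be the closed disc with diameter $[0,1]$.

**Lemma 2.** *Let $s<t$, $S(s)=S(t)$ and $\tau=(s+t)/2$. There exist*

- *a circuit $E\subset[s,t]$ containing $s,\tau,t$;*
- *a continuum $C\subset B$ with connected complement;*
- *a continuous surjection $\kappa:[s,t]\to\partial C$, constant on the gaps of $E$, with $\kappa(s)=\kappa(t)=0$;*
- *a continuous map $\Psi:C\to\mathbb C^{\mathbb N}$, holomorphic in the interior of $C$,*

*such that $S_E=\Psi\circ\kappa$ on $[s,t]$.*

*Proof.* If $S(\tau)=S(s)$, take $E=\{s,\tau,t\}$ and $C=\{0\}$. Assume otherwise.

By Zorn's lemma, there is a minimal closed set $E^+\subset[s,\tau]$ containing $s$ and $\tau$ such that $S$ has equal values at the ends of each gap. By minimality, two points of $E^+$ have the same image only if they bound a gap. So $S$ maps $E^+$ monotonically onto an arc. Choose $E^-\subset[\tau,t]$ in the same way, and put $E=E^+\cup E^-$. Parametrize the two arcs injectively by $\alpha,\beta:[0,1]\to X$, both running from $S(s)$ to $S(\tau)$.

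In the set $\{(x,y):\alpha(x)=\beta(y)\}$, choose a maximal chain for the product order. It is closed and contains $(0,0)$ and $(1,1)$. It is the graph of an increasing homeomorphism between closed sets. After reparametrizing $\beta$, it becomes the diagonal over a closed set $A\subset[0,1]$.

Let $J=(x,y)$ be a gap of $A$. By maximality, $\alpha(\overline J)$ and $\beta(\overline J)$ meet only at their ends. The points of $E^+$ mapped into $\alpha(\overline J)$, together with the points of $E^-$ mapped into $\beta(\overline J)$, therefore form a simple circuit.

Let $B_J$ be the closed disc with diameter $\overline J$. Lemma 1 and a Möbius transformation give a map $\Psi$ on $B_J$, holomorphic inside, with $\Psi(x)=\alpha(x)$ and $\Psi(y)=\alpha(y)$. It maps the two semicircles homeomorphically onto $\alpha(\overline J)$ and $\beta(\overline J)$, in some order.

Put $C=A\cup\bigcup_JB_J$, and let $\Psi=\alpha$ on $A$. By the maximum principle, the oscillation of each coordinate of $\Psi$ on $B_J$ tends to zero with $|J|$. So $\Psi$ is continuous.

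Lift $\alpha$ and $\beta$ to paths $\tilde\alpha,\tilde\beta$ in $\partial C$, using the identity on $A$ and the appropriate semicircle over each gap. These paths are continuous, and together they cover $\partial C$. Set $\kappa=\tilde\alpha\circ\alpha^{-1}\circ S_E$ on $[s,\tau]$ and $\kappa=\tilde\beta\circ\beta^{-1}\circ S_E$ on $[\tau,t]$. ∎

**The inductive construction.** We construct

- circuits $E_n$ containing $a$ and $b$;
- plane continua $K_n$ with connected complement;
- loops $h_n$ with image $\partial K_n$, constant on the gaps of $E_n$;
- continuous maps $G_n:K_n\to\mathbb C^{\mathbb N}$, holomorphic in the interior,

such that $S_{E_n}=G_n\circ h_n$. Start with $E_1=\{a,b\}$ and $K_1=\{0\}$.

Suppose that stage $n$ is given. If $E_n=[a,b]$, Mergelyan's theorem finishes the proof. Otherwise, use that theorem to choose polynomials $p_{n,j}$, $j\le n$, that are within $1/n$ of the $j$-th coordinate of $G_n$ on $K_n$. Choose $0<\delta_n\le\delta_{n-1}/2$, where $\delta_0=1$, so that
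$$|p_{n,j}(z)-p_{n,j}(z')|<1/n\qquad(j\le n,\ z\in K_n,\ |z-z'|\le\delta_n).$$

Let $(s,t)$ be a longest gap of $E_n$, and put $z_0=h_n(s)$. There is an embedding $\rho:B\to\mathbb C$, holomorphic inside, with
$$\rho(0)=z_0,\qquad \rho(B)\cap K_n=\{z_0\},\qquad\operatorname{diam}\rho(B)<\delta_n/2.$$
This is clear if $K_n$ is a point. Otherwise $\partial K_n=h_n([a,b])$ is locally connected. By Carathéodory's theorem, a Riemann map onto the complement of $K_n$ in the sphere extends continuously to $\overline{\mathbb D}$. Restrict it to a small disc internally tangent to $\partial\mathbb D$ at a preimage of $z_0$, and identify that disc with $B$.

Apply Lemma 2 to $[s,t]$, and put
$$E_{n+1}=E_n\cup E,\qquad K_{n+1}=K_n\cup\rho(C).$$
Let $h_{n+1}$ equal $\rho\circ\kappa$ on $[s,t]$ and $h_n$ elsewhere. Define $G_{n+1}$ by extending $G_n$ as $\Psi\circ\rho^{-1}$ on $\rho(C)$. The two definitions agree at $z_0$, where both give $S(s)$.

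The continua $K_n$ and $\rho(C)$ do not separate the plane, and they meet at a single point, which is a boundary point of both. By Janiszewski's theorem, their union does not separate the plane. Its interior is the union of their interiors. So all the required properties hold at stage $n+1$.

**Passage to the limit.** The maximal length of a gap of $E_n$ tends to zero. Otherwise the successive midpoints $\tau$ would form an infinite uniformly separated subset of $[a,b]$. Hence $S_{E_n}\to S$ uniformly.

Since $\|h_{n+1}-h_n\|_\infty\le\delta_n/2$, the loops $h_n$ converge to a loop $h$ with $\|h-h_n\|_\infty\le\delta_n$. For each $j$ and all $n\ge j$,
$$\|p_{n,j}\circ h-u_j\|_\infty\le\frac2n+\|(u_j)_{E_n}-u_j\|_\infty .$$
The right side tends to zero. This proves Theorem A. ∎

### 4.3. Contractibility in the hull

Let $F=(f_1,\dots,f_n)$ satisfy (U), and take $h$ from Theorem A. The polynomial hull $K$ of $h([a,b])$ is a locally connected plane continuum with connected complement. By Borsuk's theorem it is an absolute retract, hence contractible.

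By the maximum principle, the approximating polynomials converge on $K$ to a map $G:K\to\widehat\Gamma$ with $F=G\circ h$. So $F$ is contractible in $\widehat\Gamma$.

## 5. Proof of Theorem C

### 5.1. Edges and their types

Assume that $C^M$ is quasianalytic. The shifted sequences $(M_{k+r}/M_r)_k$ define an increasing sequence of quasianalytic classes. Let $\mathcal C$ be their union. It contains the analytic functions and is closed under products, composition and inversion of diffeomorphisms (see [BM]). It is also closed under division by a coordinate, since $g(t)/t=\int_0^1g'(\theta t)\,d\theta$ when $g(0)=0$.

Let $\mathcal R\subset C^M$ be a family of real functions containing a nonconstant function $f$. By quasianalyticity, $f$ has finitely many critical points. Let $Z$ be a finite set containing $f(a)$, $f(b)$ and the critical values of $f$.

The finite set $f^{-1}(Z)$ divides $[a,b]$ into open intervals, which we call *edges*. Each edge $e$ is mapped diffeomorphically by $f$ onto a component $J$ of $\mathbb R\setminus Z$. For $g\in\mathcal R$, define $g_e=g\circ(f|_{\bar e})^{-1}$ on $\overline J$. Write $e\sim e'$ if the two edges lie over the same $J$ and $g_e=g_{e'}$ for all $g\in\mathcal R$.

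Let $t_0$ be an end of $e$, and put $c=f(t_0)$. Near $t_0$ we have $f-c=\pm s^m$ for some $m\geq 1$ and some local coordinate $s$ of class $\mathcal C$. Put $x=|f-c|$. Then $s=x^{1/m}$ on one side of $t_0$ and $s=-x^{1/m}$ on the other.

The Taylor series of $g$ in $s$ thus gives a formal Puiseux series in $x$ for $g_e$. We call the family of these series, indexed by $g\in\mathcal R$, the *type* of the half-edge $(e,t_0)$. Since $f\in\mathcal R$, the type determines $c$ and $J$.

Let $e$ and $e'$ lie over $J$, with exponents $m$ and $m'$ at an end of $J$. The difference $g_e-g_{e'}$ is locally of class $\mathcal C$ in $J$. After the substitution $x=y^{mm'}$, it is of class $\mathcal C$ up to that end. Quasianalyticity gives two facts.

**(i)** The function $g_e-g_{e'}$ either vanishes identically or has finitely many zeros in $\overline J$.

**(ii)** Two half-edges have the same type if and only if they are corresponding ends of equivalent edges.

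Glue the closures of equivalent edges by means of $f$. This gives a finite connected graph $T$ and an edge path $\pi:[a,b]\to T$. Every $g\in\mathcal R$ factors continuously through $\pi$.

**Lemma 3.** *The graph $T$ is an arc or a circle.*

*Proof.* For a type $\Theta$, let $q$ be the least positive integer such that all its series lie in $\mathbb R[[x^{1/q}]]$. Let $\Theta^*$ be obtained by replacing $x^{1/q}$ by $-x^{1/q}$. This operation is an involution.

Suppose that a half-edge at an interior point $t_0$ has type $\Theta$. Then $q$ divides $m$. The type of the opposite half-edge at $t_0$ is obtained by $s\mapsto-s$. It is $\Theta$ if $m/q$ is even and $\Theta^*$ if $m/q$ is odd.

Gluing preserves types. So all half-edges at one vertex of $T$ have types in a single set $\{\Theta,\Theta^*\}$. By (ii), every vertex has valence at most two. ∎

### 5.2. The quasianalytic case

We already know that (CC) ⇒ (TCC) ⇒ (U) ⇒ (MC). Assume (MC) and (H). Let $\mathcal R$ consist of the real and imaginary parts of the members of $\mathcal F$. We may assume that it contains a nonconstant function $f$.

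Fix an edge $e$ over $J$. Let $n_e$ be the sum of the signs of $f'$ on the edges equivalent to $e$. Choose a finite subfamily $F\subset\mathcal F$ whose real and imaginary parts include $f$ and distinguish all inequivalent edges. By (i), some point of $F(e)$ has a neighbourhood missing the images of all edges not equivalent to $e$. Let $\chi\ge0$ be a continuous function supported in this neighbourhood and positive at that point.

By (H) and (F1), $\chi$ is a uniform limit of polynomials on $F([a,b])$. Applying (MC) and taking real or imaginary parts gives
$$0=\int_a^b\chi(F)\,df=n_e\int_e\chi(F)\,|df|.$$
Thus $n_e=0$. So $\pi$ crosses each edge of $T$ equally often in the two directions.

By Lemma 3, the universal cover of $T$ is an interval or a line. A lift $h$ of $\pi$ has zero net displacement, so it is a real loop. All members of $\mathcal F$ factor continuously through it. This proves (CC).

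The topological conditions listed in [B2] are covered as well. They follow from (CC), and each of them implies that $F$ is a null-homologous loop in $\Gamma$. This again gives $n_e=0$: collapse the complement in $\Gamma$ of a small open arc about the chosen point, and take the degree.

### 5.3. The non-quasianalytic case

If $C^M$ is not quasianalytic, it contains nonzero functions $\beta_1,\beta_2,\beta_3\ge0$ supported in disjoint open intervals $I_1,I_2,I_3\subset(a,b)$. Let $v_1,v_2,v_3$ be distinct unit vectors in $\mathbb R^2$. Then $F=\sum\beta_iv_i$ is a loop in a tripod, so it satisfies (TCC).

Suppose that $F=G\circ h$ for a real loop $h$, and regard $[a,b]$ as a circle. A minimum point and a maximum point of $h$ divide it into two closed arcs. On each arc $h$ takes all its values, and hence so does $F$.

Some $I_i$ contains neither of the two points, so it is disjoint from one of the arcs. On that arc $F$ does not enter the $i$-th leg of the tripod. This is a contradiction. ∎

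## 6. Proof of Theorem B

Sufficiency follows from Theorem A. Suppose that $F$ is nonconstant, analytic and satisfies (U).

Form the Riemann surface of all irreducible curve germs in $\mathbb C^n$, as in §3, Step 2. The holomorphic extension of $F$ to a neighbourhood of $[a,b]$ lifts to a map $\widetilde F$ into one component $\Sigma_0$ of this surface.

It suffices to prove that $\widetilde F|_{[a,b]}$ is a null-homotopic loop. It then lifts to an analytic loop $h$ in the universal cover of the noncompact surface $\Sigma_0$, which is $\mathbb D$ or $\mathbb C$. We take $G$ to be the covering map followed by the base point map. If the cover is $\mathbb C$, we restrict to a large disc and rescale.

Let $S$ be the loop of §4.2. Apply §5.1 to the real and imaginary parts of its coordinates, which are analytic. By (i), we can enlarge $Z$ so that inequivalent edges have disjoint images under $S$. Then $S$ is a closed edge path in a finite graph embedded in $\ell^1$.

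The map $\widetilde F$ takes equal values at corresponding points of equivalent closed edges, because irreducible germs sharing an arc coincide.

A shortest nonempty closed subpath of the edge path is either an edge followed by its reverse, or a simple cycle. In the first case, the corresponding part of $\widetilde F$ is a null-homotopic loop.

In the second case, its closed edges form a simple circuit. By Lemma 1, the corresponding part of $F$ is the boundary curve of a nonconstant map $\phi$, continuous on $\overline{\mathbb D}$ and holomorphic in $\mathbb D$. Let $\zeta\in\partial\mathbb D$ correspond to a time $t$ in one of these closed edges.

The local equations of the germ $\widetilde F(t)$ are satisfied by $\phi$ on a boundary arc containing $\zeta$. By boundary uniqueness, they hold on a neighbourhood of $\zeta$ in $\overline{\mathbb D}$. A Puiseux chart is a homeomorphism onto a representative of the germ. So the lift of $\phi|_{\mathbb D}$ to the surface of germs tends to $\widetilde F(t)$ at $\zeta$. It therefore extends continuously to $\overline{\mathbb D}$, and this part of $\widetilde F$ is again a null-homotopic loop.

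Delete the subpath and repeat. The remaining pieces of $\widetilde F$ still form a continuous path with the same endpoints and homotopy class. After finitely many steps no edges remain. Hence $\widetilde F$ is a null-homotopic loop. ∎

## References

[A1] H. Alexander, *Polynomial approximation and hulls in sets of finite linear measure in $\mathbb C^n$*, Amer. J. Math. 93 (1971).

[A2] H. Alexander, *The polynomial hull of a rectifiable curve in $\mathbb C^n$*, Amer. J. Math. 110 (1988).

[BM] E. Bierstone, P. Milman, *Resolution of singularities in Denjoy–Carleman classes*, Selecta Math. 10 (2004).

[Bi] E. Bishop, *Conditions for the analyticity of certain sets*, Michigan Math. J. 11 (1964).

[BGLY] H. Boedihardjo, X. Geng, T. Lyons, D. Yang, *The signature of a rough path: uniqueness*, Adv. Math. 293 (2016).

[B1] A. Brudnyi, *On the center problem for ordinary differential equations*, Amer. J. Math. 128 (2006); arXiv:math/0301339.

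[B2] A. Brudnyi, *Composition conditions for classes of analytic functions*, arXiv:1203.2589.

[B3] A. Brudnyi, *Moments finiteness problem and center problem for ordinary differential equations*, arXiv:1305.4303.

[BY] A. Brudnyi, Y. Yomdin, *Tree composition condition and moments vanishing*, Nonlinearity 23 (2010).

[CGM] A. Cima, A. Gasull, F. Mañosas, *An explicit bound of the number of vanishing double moments forcing composition*, J. Differential Equations 255 (2013).

[GS] J. Globevnik, E. L. Stout, *Analytic discs with rectifiable simple closed curves as ends*, Ann. of Math. 127 (1988).

[HL] B. Hambly, T. Lyons, *Uniqueness for the signature of a path of bounded variation and the reduced path group*, Ann. of Math. 171 (2010).

[IS] A. Izzo, E. L. Stout, *The convergence of hulls of curves*, arXiv:2103.09875.

[L] M. G. Lawrence, *Polynomial hulls of rectifiable curves*, Amer. J. Math. 117 (1995).

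[P] Ch. Pommerenke, *On analytic functions with cluster sets of finite linear measure*, Michigan Math. J. 34 (1987).

[STT] W. Schachermayer, J. Teichmann, V. Tissot-Daguette, *An elementary proof of the Hambly–Lyons uniqueness theorem*, arXiv:2609.12283.

[S] E. L. Stout, *Polynomial Convexity*, Birkhäuser, 2007.

[W] J. Wermer, *The hull of a curve in $\mathbb C^n$*, Ann. of Math. 68 (1958).
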